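# Exact Scaling, Mixing, and the Limits of Universality in the Recurrence of Earthquakes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the gamma law proposed for earthquake recurrence times can hold exactly, with one scaling function, in every rectangular region and every magnitude range of a stationary, mixing, self-similar point process. Among Poisson processes with a random rate that obey the law of large numbers, the density $C\theta^{\gamma-1}\exp(-\theta^\delta/B)$ can be universal if and only if $\gamma<1$ and $\delta\le1$, or $\gamma=\delta=1$. The values fitted to seismic catalogs belong to the first case. In contrast, a law that also holds for unions of two rectangles must be exponential, even if no independence between regions is assumed.

---

Few statistical regularities of seismicity have been as disputed as the one concerning the time $\tau$ between consecutive earthquakes. Building on Bak *et al.* *(1)*, Corral *(2)* found that its probability density depends on the region and on the magnitude threshold only through the mean rate $R$,

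$$D(\tau)=Rf(R\tau),\qquad f(\theta)=C\,\theta^{\gamma-1}\exp(-\theta^\delta/B),\tag{1}$$

with $\gamma=0.67\pm0.05$ and $\delta=0.98\pm0.05$. Theory has mostly argued that such a law cannot be exact. Molchan *(3)* proved that a scaling function shared by two independent regions and their union is $e^{-\theta}$, assuming an integrable power-law bound at the origin. Epidemic-type aftershock models give only approximate scaling *(4,5)*. Renewal processes with finite mean and independent magnitudes renormalize to the Poisson process, and finding a model with nontrivial scaling was posed as an open problem *(6)*. Simulations and asymptotic arguments have produced gamma-like shapes *(7)*, and self-similar branching models exist *(8)*, but we know of no ergodic process for which Eq. 1 has been proved across regions.

Here we construct one. The law holds in it for all rectangles, all magnitude ranges and all $\tau$, although distant regions become independent. We then show how far universality can go, both in the shape of the regions and in the values of $\gamma$ and $\delta$.

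We describe an event by its time $t$, its epicenter $(x,y)$, and $u=10^{-bM}$, where $M$ is the magnitude. A catalog is a point process $N$ on $\Omega=[0,\infty)^4$, and the Gutenberg–Richter law says that its mean density is uniform in $u$. A *box* $A$ is a product of four bounded intervals, closed on the left and open on the right, and $|A|$ is its volume. A *window* is such a product in $(x,y,u)$, that is, a rectangle together with a magnitude range or threshold.

The constants $B$ and $C$ are fixed by giving $f$ unit mass and unit mean. For a stationary sequence without simultaneous events, the Palm–Khinchin formula *(9)* shows that $D(\tau)=Rf(R\tau)$ is equivalent to

$$\Pr[\text{no event during a time }T]=\varphi(RT),\qquad \varphi(\theta)=\int_\theta^\infty(s-\theta)f(s)\,ds.\tag{2}$$

Note that $\varphi(0)=1$, $\varphi'(0)=-1$ and $\varphi''=f$. Our model is a Cox process, meaning a Poisson process whose mean measure $\xi$ is random, so a box $A$ is empty with probability $Ee^{-\xi(A)}$.

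**Theorem 1.** *Let $0<\gamma<1$ and $0<\delta\le1$. There is a Cox process on $\Omega$, of unit mean density, with the following properties.*

*(a) Eq. 1 holds exactly in every window.*

*(b) The process is stationary in all four coordinates, and invariant under every rescaling of the four axes that preserves volume.*

*(c) It is mixing: the contents of two boxes become independent as the boxes are moved apart in any direction.*

Property (b) makes the whole catalog a fixed point of the renormalization transformation of *(6)*. The difficulty lies in (c). A Poisson process whose rate is drawn at random once and for all can satisfy (a) and (b) as an ensemble, but each of its realizations has exponential recurrence times. Mixing implies ergodicity, so here the histogram of a single long catalog converges almost surely to Eq. 1.

The proof starts from rates that are random but constant, makes them fluctuate on a hierarchy of scales, and corrects the resulting error in $\varphi$ at each level. The error is controlled by means of complete Bernstein functions (CBFs). These are the nonnegative functions on $(0,\infty)$ that continue analytically to the plane cut along the negative axis, with nonnegative imaginary part in the upper half-plane. We use the following standard facts *(10)*:

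- CBFs are closed under positive linear combinations, composition and pointwise limits.
- A nonzero CBF $\psi$ satisfies $0\le\arg\psi(V)\le\arg V$ in the upper half-plane.
- Its reciprocal has the form $r_0+\int U(dz)/(V+z)$, with $r_0\ge0$ and $U$ a measure on $[0,\infty)$.
- A bounded CBF that vanishes at $0$ and is continuous in $\operatorname{Im}V\ge0$ can be written as

$$\psi(V)=\int_0^\infty\frac{V\,\eta(z)}{z(V+z)}\,dz,\tag{3}$$

with *spectral density* $\eta(z)=\operatorname{Im}\psi(-z)/\pi$. Its slope at the origin is $\int\eta(z)z^{-2}dz$.

Throughout, $w(z)=\min(1,z^{1+\gamma})$. We first identify the spectral density that has to be reached *(11)*.

**Lemma 1.** *One has $-\ln\varphi(V)=r_0V+\psi_*(V)$, where $r_0\ge0$ and $\psi_*$ has the form of Eq. 3. Its density $\eta_*$ is lower semicontinuous and satisfies $\eta_*\ge c_0w$ for some $c_0>0$.*

To prove this, let $F>0$ be integrable at infinity and suppose that $q=-F/F'$ is a CBF. Solve $d\Theta_s/ds=q(\Theta_s)$ with $\Theta_0=\theta$. Since $q$ is positive, nondecreasing and concave, the solution exists for all $s\ge0$ and tends to infinity. By Euler's scheme, $\Theta_s(\theta)$ is the limit of the $n$-fold iterates of $\theta+(s/n)q(\theta)$, so it is a CBF of $\theta$. Moreover $F(\Theta_s)=e^{-s}F(\theta)$. Hence $F_1(\theta)=\int_\theta^\infty F$ satisfies

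$$-\frac{F_1(\theta)}{F_1'(\theta)}=\int_0^\infty e^{-s}q(\Theta_s(\theta))\,ds,$$

which is again a CBF.

Now $-f'/f=(1-\gamma)/\theta+(\delta/B)\theta^{\delta-1}$ maps the upper half-plane into the lower one, so $-f/f'$ is a CBF. Integrating twice, we find that $-\varphi/\varphi'$ is a CBF, and thus $-\varphi'/\varphi=r_0+\int U(dz)/(V+z)$. This equals $1$ at $V=0$, so $U$ has no mass at $0$. One more integration gives the stated form, with $\eta_*(z)=U((0,z))$, which is nondecreasing and lower semicontinuous. The slope of $\psi_*$ at the origin is $m_*=1-r_0$.

For the lower bound, observe that

$$J(V)\equiv\int\frac{U(dz)}{(V+z)^2}=2\int_0^\infty\frac{\eta_*(z)\,dz}{(V+z)^3}=\frac f\varphi-\Big(\frac{\varphi'}\varphi\Big)^2\sim CV^{\gamma-1}\qquad(V\to0).$$

Since $J(V)\ge\eta_*(V)/(4V^2)$, we have $\eta_*(z)\le Kz^{1+\gamma}$ for $z\le1$ and some constant $K$. Splitting the integral at $kV<1$ and at $1$ gives

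$$J(V)\le\frac{\eta_*(kV)}{V^2}+\frac{2K}{1-\gamma}(kV)^{\gamma-1}+2.$$

For a large fixed $k$, the middle term is below $CV^{\gamma-1}/2$. So $\eta_*(z)/z^{1+\gamma}$ is bounded away from zero for small $z$, and monotonicity completes the proof. ∎

We build $\xi$ from clusters. Let $Q$ be a measure, possibly infinite, on the nonzero locally finite measures on $\Omega$. For $g\ge0$ vanishing outside $\Omega$, write $\xi(g)=\int g\,d\xi$ and

$$\Psi(g)=\int(1-e^{-\xi(g)})\,Q(d\xi).$$

Call $Q$ *admissible* if two conditions hold. First, $\int\xi(A)\,Q(d\xi)=m|A|$ for a constant $m\le1$. Second, $\Psi(g)$ is unchanged when $g$ is translated by a vector of $\Omega$ or composed with a volume-preserving rescaling of the axes. Then $\Psi(1_A)=\psi(|A|)$ for some function $\psi$. The sum of a Poisson collection of clusters with intensity $Q$ has Laplace functional $e^{-\Psi(g)}$ *(9)*.

Dependence between two boxes is measured by

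$$\kappa(A,A')=\int(1-e^{-\xi(A)})(1-e^{-\xi(A')})\,Q(d\xi)=\Psi(1_A)+\Psi(1_{A'})-\Psi(1_A+1_{A'}),$$

which is at most $\psi(|A|)\le m|A|$. Let $\omega(a,H)$ be its supremum over boxes whose sides are at most $a$ and whose lower corners differ by at least $H$ in some coordinate. We need three operations on $Q$.

The first is *adding*. Let $\eta_+\ge0$ be a nonzero Lipschitz function with compact support in $(0,\infty)$. Add clusters equal to $\lambda$ times the volume measure, with intensity $d\lambda\int e^{-\lambda z}\eta_+(z)\,dz$. This adds to $\psi$ the function of Eq. 3 with density $\eta_+$. It increases $m$ by $m_+=\int\eta_+z^{-2}dz$, and $\omega(a,H)$ by at most $a^4m_+$. The result is admissible if $m+m_+\le1$.

The second is *stretching*, which opens gaps of all sizes along each axis of each cluster *(12)*. Let $0<\alpha<1$ and $\beta=1-\alpha$. Consider the strictly increasing paths $S(s)=v+\sigma(s)$, where $\sigma$ is the stable subordinator with $Ee^{-\lambda\sigma(s)}=\exp[-s\Gamma(1+\alpha)\lambda^\beta]$ and $v$ is independently weighted by $\alpha v^{\alpha-1}dv$. Denote this infinite measure on paths by $\mu$, and let $\ell(h)=\inf\{s:S(s)\ge h\}$. The preimage of $[h,h')$ under $S$ is $[\ell(h),\ell(h'))$. The measure $\mu$ has three properties.

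(i) The $\mu$-integral of the occupation measure of $S$ is Lebesgue measure. Indeed, its Laplace transform is $\Gamma(1+\alpha)\lambda^{-\alpha}/[\Gamma(1+\alpha)\lambda^\beta]=1/\lambda$.

(ii) The map $S\mapsto S(\ell(h)+\cdot)-h$ preserves $\mu$. To see this, note that jumps larger than $v$ occur at rate $\Pi(v)=\alpha v^{\alpha-1}$, and that a fixed level is almost surely crossed by a jump *(13)*. By (i) and the compensation formula, the overshoot $S(\ell(h))-h$ has density $\Pi(v+h)-\int_0^h\Pi'(v+h-y)\,dy=\Pi(v)$. The strong Markov property gives the rest of the path.

(iii) The image of $\mu$ under $S\mapsto aS(a^{-\beta}\,\cdot)$ is $a^{-\alpha}\mu$, by the scaling of $\sigma$ and of $v$.

Take one path for each axis, forming a map $\mathbf S:\Omega\to\Omega$ with weight $\mu^4$, and replace each cluster by its image under $\mathbf S$. The new functional is

$$\Psi_\alpha(g)=\int\Psi(g\circ\mathbf S)\,d\mu^4.$$

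By (i), $m$ is unchanged. By (ii), translating $g$ amounts to translating $g\circ\mathbf S$ by the vector of passage times $\ell$. By (iii), rescaling $g$ by factors $a_j$ amounts to rescaling $g\circ\mathbf S$ by the factors $a_j^\beta$ and multiplying $\mu^4$ by $\prod a_j^{-\alpha}$, which has no effect if $\prod a_j=1$. Stretching therefore preserves admissibility.

Evaluating $\Psi_\alpha$ on a cube at the origin and using (iii), we obtain

$$\psi_\alpha(V)=V^\alpha\,E\,\psi(V^\beta Z).\tag{4}$$

Here $Z>0$ is the product of four independent copies of $\ell(1)$, taken under the restriction of $\mu$ to $\{v<1\}$, which has unit mass. The mean time that $\sigma$ spends below $y$ is $y^\beta/[\Gamma(1+\alpha)\Gamma(1+\beta)]$. Together with (i) and the Markov property, this gives

$$EZ=1,\qquad EZ^2=\Big[\frac2{\Gamma(1+\alpha)\Gamma(2+\beta)}\Big]^4.$$

In particular, $Z\to1$ in mean square as $\alpha\to0$.

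If $\psi$ is bounded, stretching removes dependence at very long distances and preserves the independence already achieved:

$$\lim_{H\to\infty}\omega_\alpha(a,H)=0\quad\text{for fixed }\alpha,\tag{5}$$

$$\limsup_{\alpha\to0}\omega_\alpha(a',H')\le\omega(a,H)\quad\text{for }a'<a,\ H'>H.\tag{6}$$

Both follow from $\kappa_\alpha(A,A')=\int\kappa(\mathbf S^{-1}A,\mathbf S^{-1}A')\,d\mu^4$. The integrand is at most $\sup\psi$, and it vanishes unless each path visits the corresponding sides of both boxes. By (ii), the paths that visit an interval of length $a$ have weight $a^\alpha$. Along the axis that separates the boxes, such a path must also visit an interval of length at most $a$ lying at least $H-a$ further on. By scaling, the probability of this is at most the probability that $\sigma$ overshoots the level $1$ by less than $a/(H-a)$. That tends to zero, proving Eq. 5.

For Eq. 6, call a level $h$ bad for $S$ if $S$ visits $[h,h+a')$ and either $\ell(h+a')-\ell(h)>a$ or $\ell(h+H')-\ell(h)<H$. By (ii), the weight $e_\alpha$ of this event does not depend on $h$. At $h=0$ it requires $v<a'$ together with $S(a)<a'$ or $S(H)\ge H'$. As $\alpha\to0$, the weight of $\{v<a'\}$ tends to $1$ and concentrates at $v=0$, while $\sigma(s)\to s$ in probability. Hence $e_\alpha\to0$.

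If both preimages are nonempty and none of the eight lower endpoints of $A$ and $A'$ is bad, the preimages are a pair counted in $\omega(a,H)$. Therefore

$$\omega_\alpha(a',H')\le (a')^{4\alpha}\omega(a,H)+8(a')^{3\alpha}e_\alpha\sup\psi,$$

which proves Eq. 6.

Stretching makes $\psi$ grow as $V^\alpha$, whereas $\psi_*$ grows only logarithmically when $\delta=1$. The third operation, *grouping*, removes this growth. Take as a single new cluster the sum of a Poisson collection with intensity $sQ$, and weight $s$ by $\varepsilon^{-2}e^{-s/\varepsilon}ds$. The mean $m$ is unchanged, and $\Psi$ becomes

$$\int_0^\infty(1-e^{-s\Psi})\,\varepsilon^{-2}e^{-s/\varepsilon}ds=\frac{\Psi}{1+\varepsilon\Psi},$$

so admissibility is preserved. The new functional lies between $\Psi-\varepsilon\Psi^2$ and $\Psi$. Since $\Psi(1_A+1_{A'})\le2a^4$ for boxes of sides at most $a$, grouping increases $\omega(a,H)$ by at most $4\varepsilon a^8$.

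Call $\psi$ *tame* if it is a CBF which, in $\operatorname{Im}V\ge0$, is continuous, tends to a finite positive limit at infinity, and satisfies

$$|\psi(V)-mV|\le K|V|^{1+\nu}$$

for some $K$ and some $\nu\in(\gamma,1]$. By boundedness, it suffices to check this inequality for $|V|\le1$. The function introduced by adding is tame: it is analytic near $0$ and $\infty$, and Cauchy integrals of compactly supported Lipschitz densities are continuous up to the axis *(14)*. Sums of tame functions are tame. The key estimate is that stretching followed by grouping barely changes the spectral density.

**Lemma 2.** *Let $\psi$ be tame and $\zeta>0$. For all sufficiently small $\varepsilon$, and then all sufficiently small $\alpha$, the function $\tilde\psi=\psi_\alpha/(1+\varepsilon\psi_\alpha)$ is tame and $|\tilde\eta-\eta|\le\zeta w$.*

Indeed, the argument of $V^\alpha\psi(V^\beta Z)$ lies between $0$ and $(\alpha+\beta)\arg V=\arg V$. So $\psi_\alpha$ is a CBF, and by composition so is $\tilde\psi$. The function $\psi$ is uniformly continuous on the closed half-plane compactified at infinity, and $Z\to1$ in probability. Hence the continuous function $E\psi(V^\beta Z)$ converges uniformly to $\psi(V)$ as $\alpha\to0$.

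Let $\|\psi\|$ be the supremum of $|\psi|$ on the half-plane, and take $\varepsilon\le\min(1/2,1/(4\|\psi\|))$. Choose $V_0\ge1$ such that, for $|V|\ge V_0$, $\psi$ is bounded away from zero and $\arg\psi\le\varepsilon^2$. For small $\alpha$ we then have $0\le\arg\psi_\alpha\le2\varepsilon^2$ in this range, whence

$$0\le\operatorname{Im}\tilde\psi=\frac{\operatorname{Im}\psi_\alpha}{|1+\varepsilon\psi_\alpha|^2}\le\frac{2\varepsilon^2|\psi_\alpha|}{1+\varepsilon^2|\psi_\alpha|^2}\le\varepsilon,\qquad 0\le\operatorname{Im}\psi\le\varepsilon^2\|\psi\|.$$

Also $|\psi_\alpha|\to\infty$ at infinity, so $\tilde\psi\to1/\varepsilon$.

For $|V|\le V_0$, $\psi_\alpha$ converges uniformly to $\psi$, because $\psi(0)=0$. For small $\alpha$ this gives $|\psi_\alpha|\le2\|\psi\|$, $|1+\varepsilon\psi_\alpha|\ge1/2$ and $|\tilde\psi-\psi_\alpha|\le2\varepsilon|\psi_\alpha|^2$. Combining the two ranges, $\tilde\psi$ is continuous in the closed half-plane, and for small $\alpha$

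$$\sup_z|\tilde\eta(z)-\eta(z)|\le K_1\varepsilon,$$

where $K_1$ depends only on $\|\psi\|$.

It remains to treat the neighborhood of the origin. Fix $\nu'\in(\gamma,\nu)$, and take $\alpha$ so small that $\beta\nu\ge\nu'$ and $EZ^2\le2$. Eq. 4 and $EZ=1$ give $|\psi_\alpha-mV|\le2K|V|^{1+\beta\nu}$. Therefore both $|\tilde\psi-mV|$ and $|\psi-mV|$ are at most $K_2|V|^{1+\nu'}$ for $|V|\le1$, with $K_2$ independent of $\varepsilon$ and $\alpha$. Thus $\tilde\psi$ is tame. Since $\nu'>\gamma$, we also have $|\tilde\eta-\eta|\le\zeta w$ for $z$ below some $z_0$ that does not depend on $\varepsilon$ or $\alpha$. Requiring $K_1\varepsilon\le\zeta w(z_0)$ covers the remaining $z$. ∎

We can now prove Theorem 1. Starting from $Q_0=0$, we construct admissible measures $Q_n$ with tame $\psi_n$, and numbers $c_n>0$ and $H_n$, such that

$$\eta_n\le\eta_*-c_nw\tag{7}$$

and such that, for each $k=1,\dots,n$,

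$$\omega_n(a,H)+a^4(m_*-m_n)<1/k\quad\text{for some }a>k\text{ and }H<H_k.\tag{8}$$

Eq. 7 implies $m_n\le m_*\le1$, and it holds for $n=0$ by Lemma 1.

Suppose that $Q_{n-1}$ is given. We may decrease $c_{n-1}$ as much as we wish. The function $\eta_*-\eta_{n-1}-c_{n-1}w$ is then positive and lower semicontinuous, so it is an increasing limit of nonnegative Lipschitz functions with compact support in $(0,\infty)$. Since $\int wz^{-2}dz<\infty$, we can choose $c_{n-1}$ and add one of these functions so that the new mean satisfies

$$(n+1)^4(m_*-m_n)<\frac1{3n}.$$

Adding does not increase the left side of Eq. 8.

Next we stretch and then group, choosing first $\varepsilon$ and then $\alpha$ small. Lemma 2 with $\zeta=c_{n-1}/2$ gives Eq. 7 with $c_n=c_{n-1}/2$. The finitely many strict inequalities of Eq. 8 for $k<n$ survive, with slightly smaller $a$ and slightly larger $H$, by Eq. 6 and the bound $4\varepsilon a^8$. We also require $4\varepsilon(n+1)^8<1/(3n)$. Finally, Eq. 5 provides an $H_n$ such that the stretched measure has $\omega_\alpha(n+1,H_n-1)<1/(3n)$. The three bounds $1/(3n)$ give Eq. 8 for $k=n$, completing the induction.

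By Eqs. 3 and 7, $0\le\psi_*(V)-\psi_n(V)\le(m_*-m_n)V\to0$. Let $\xi_n$ be $r_0$ times the volume measure plus the Poisson sum of clusters with intensity $Q_n$. Its mean is bounded by the volume measure. Hence the sequence is tight in the vague topology, and a subsequence converges in law to a random measure $\xi$ *(9)*. By Fatou's lemma, $\xi$ obeys the same bound on its mean, so the boundary of a given box almost surely has no mass.

It follows that, along the subsequence, $Ee^{-\xi_n(g)}\to Ee^{-\xi(g)}$ for every step function $g\ge0$ built from finitely many boxes. These values determine the law of $\xi$, which therefore has the invariances in (b). Furthermore,

$$Ee^{-\xi(A)}=e^{-r_0|A|-\psi_*(|A|)}=\varphi(|A|)\quad\text{for every box }A.$$

Let $N$ be the Cox process directed by $\xi$. Take a window of volume $R$ and divide a unit of time into $n$ equal intervals. The expected number of intervals containing an event is $n[1-\varphi(R/n)]\to R$, while the expected number of events is at most $R$. So the rate is exactly $R$, and there are no simultaneous events. Eq. 2 now gives (a).

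For (c), let $g$ and $g'$ be step functions with values in $[0,1]$. Suppose that they vanish outside boxes $A$ and $A'$ of sides at most $k$, whose lower corners differ by at least $H_k$ in some coordinate. For $n\ge k$, Eq. 8 gives

$$0\le\operatorname{Cov}\big(e^{-\xi_n(g)},e^{-\xi_n(g')}\big)\le\Psi_n(g)+\Psi_n(g')-\Psi_n(g+g')\le\kappa_n(A,A')\le1/k,$$

and the bound passes to $\xi$. Given $\xi$, the contents of disjoint boxes are independent, and $E[e^{-N(h)}\mid\xi]=e^{-\xi(1-e^{-h})}$. Hence, for step functions $h,h'\ge0$, the covariance of $e^{-N(h)}$ and $e^{-N(h')}$ tends to zero as their supports are translated apart. These variables span a dense subspace of the square-integrable functions of $N$, so $N$ is mixing. ∎

There is no conflict with Molchan's theorem. Adjacent windows of our process are dependent, and the union of two distant windows is not a window. This restriction on the shape of the regions is unavoidable, whatever the dependence between them.

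To show this, consider any catalog that is stationary in time and has no simultaneous events. Fix a magnitude threshold and a rectangle $W$ with finite positive rate, and call the part of $W$ between two meridians a *strip*. Call the catalog *regular* if no single meridian has positive rate and if, in every strip, the number of events per unit time converges in probability to the rate. The latter condition holds for every ergodic catalog. The convergence is automatically in mean, since the variables are nonnegative and their expectation equals the limit.

**Theorem 2.** *Suppose that a regular catalog satisfies $D(\tau)=Rf(R\tau)$ in every strip, for an arbitrary density $f$. Then $f(\theta)=e^{-\theta}$ in each of the following cases:*

*(a) the same law holds for every union of two disjoint strips;*

*(b) the catalog is a Cox process and $f$ has a finite limit at $0$.*

For the proof, choose the unit of time so that $W$ has unit rate. In case (a), fix $\theta,\theta'>0$ and cut $W$ into two strips with rates in the ratio $\theta:\theta'$. Cut each of them into $n$ strips of equal rate, and observe the catalog for a time $n(\theta+\theta')$. Let $X$ and $Y$ be the fractions of small strips that contain an event in the first and in the second group. Applying Eq. 2 to each pair formed by one strip from each group gives

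$$\operatorname{Cov}(X,Y)=\varphi(\theta+\theta')-\varphi(\theta)\varphi(\theta').$$

Let $N'$ be the number of events in the second group. Then $Y\le N'/n$, the difference has mean $\theta'-1+\varphi(\theta')$, and $N'/n\to\theta'$ in mean. Since $|X-EX|\le1$,

$$|\operatorname{Cov}(X,Y)|\le E|Y-\theta'|\le E|N'/n-\theta'|+\theta'-1+\varphi(\theta').$$

Letting $n\to\infty$, we obtain

$$|\varphi(\theta+\theta')-\varphi(\theta)\varphi(\theta')|\le\varphi(\theta')-1+\theta'.$$

Dividing by $\theta'$ and letting $\theta'\to0$ yields $\varphi'=-\varphi$, as required.

In case (b), halve $W$ repeatedly into strips of equal rate, each time keeping one half at random, independently of everything else. Let $W_n$ be the strip kept after $n$ steps. For a time interval $I$, the variables $Y_n(I)=2^n\xi(I\times W_n)/|I|$ form a martingale of unit mean. Put $G(s)=e^{-s}-1+s$ and $s_n=2^{-n}|I|$. By Eq. 2,

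$$s_n^{-2}\,E\,G(s_nY_n)=s_n^{-2}\,[\varphi(s_n)-1+s_n]\to f(0)/2.$$

Since $G$ is convex, $EG(s_nY_j)\le EG(s_nY_n)$ for $j\le n$, and Fatou's lemma gives $EY_j^2\le f(0)$. Since $G(s)\le s^2/2$, we also have $\liminf EY_n^2\ge f(0)$. Thus $Y_n(I)$ converges in mean square to a variable $Y(I)$ with $EY(I)^2=f(0)$, whatever the interval $I$.

Now $Y([0,2T))$ is the average of $Y([0,T))$ and $Y([T,2T))$. All three have the same norm, so they are equal by the parallelogram law. Conditioning on $\xi$ shows that $\xi([0,T)\times W)/T$ does not change when $T$ is doubled. This ratio is the conditional expectation of the number of events per unit time, so it tends to $1$ in mean. It therefore equals $1$, and $\varphi(T)=e^{-T}$. ∎

Molchan's argument needs a single pair of regions, but they must be independent. Part (a) uses many pairs and no independence. It also excludes a nonexponential law valid for all connected regions. Two strips can be joined by a corridor of arbitrarily small rate, which changes the probability in Eq. 2 by at most that rate times $T$.

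Part (b) shows that, for Cox processes, the divergence of a nonexponential generalized gamma function at short times is forced by universality: it excludes $\gamma\ge1$ unless $\gamma=\delta=1$. In addition, Jensen's inequality gives $\varphi(\theta)\ge e^{-\theta}$ for any Cox process, which excludes $\delta>1$. The processes of Theorem 1 and the Poisson process are regular, so we have the following classification.

**Corollary.** *For $\gamma,\delta>0$, Eq. 1 holds in all windows of some regular Cox process if and only if either $\gamma<1$ and $\delta\le1$, or $\gamma=\delta=1$.*

The best fit of *(2)*, $\gamma=0.67$ and $\delta=0.98$, lies in the allowed range, as does its simplification to $\delta=1$.

Real epicenters are far from uniform. On nested grids, obtained by repeatedly halving the side of a square, the construction accommodates any mean spatial distribution, fractal or not. Assign to each cell an interval of the $x$ axis whose length is the desired mean weight of the cell, with the intervals nested as the cells are. Almost every $x$ in the largest interval then determines a decreasing sequence of cells with a single common point, which we take as the epicenter. Keep only the events with $0\le y<1$. Each cell, with any magnitude range, corresponds to a window of the original process, so Eq. 1 holds exactly in all cells of all sizes.

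The rescaling of aftershock sequences in *(2)* is covered by a change of clock. Run the process so that its mean rate in a window is a prescribed function $r(t)$. The integrated intervals $\int_t^{t+\tau}r$ are then the rescaled recurrence times of the stationary catalog. For the Omori law $r\propto t^{-p}$, the variable $r(t)\tau$ differs from this integral by a factor between $1$ and $(1+\tau/t)^p$. The Omori law is imposed here, not derived.

These results show that the gamma law is consistent with exact self-similarity in time, space and magnitude, and with loss of dependence at large separations. They do not show that real catalogs obey it exactly, and short-time deviations were already reported in *(2)*. The construction gives no rate of mixing and no triggering mechanism, and the restriction on $\gamma$ and $\delta$ is proved only for Cox processes. Since every $\gamma$ between $0$ and $1$ is attainable, the observed value cannot follow from scale invariance alone.

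**References and Notes**

1. P. Bak, K. Christensen, L. Danon, T. Scanlon, *Phys. Rev. Lett.* **88**, 178501 (2002).
2. Á. Corral, *Phys. Rev. Lett.* **92**, 108501 (2004); arXiv:cond-mat/0310215.
3. G. Molchan, *Pure Appl. Geophys.* **162**, 1135 (2005); arXiv:physics/0404111, Statement 4. The use of empty-interval probabilities in this problem comes from that work.
4. A. Saichev, D. Sornette, *Phys. Rev. Lett.* **97**, 078501 (2006); *J. Geophys. Res.* **112**, B04313 (2007).
5. S. Touati, M. Naylor, I. G. Main, *Phys. Rev. Lett.* **102**, 168501 (2009).
6. Á. Corral, *Phys. Rev. Lett.* **95**, 028501 (2005); arXiv:cond-mat/0604574; arXiv:0809.4851.
7. S. Lennartz, V. N. Livina, A. Bunde, S. Havlin, *Europhys. Lett.* **81**, 69001 (2008); T. Muhren, R. Benzi, M. Sbragaglia, J. Trampert, F. Toschi, arXiv:2609.24462.
8. D. Vere-Jones, *Adv. Appl. Probab.* **37**, 908 (2005).
9. D. J. Daley, D. Vere-Jones, *An Introduction to the Theory of Point Processes*, vols. I and II (Springer, New York, ed. 2, 2003 and 2008).
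10. R. L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions* (De Gruyter, Berlin, ed. 2, 2012), chaps. 6 and 7.
11. The representation of $-\varphi'/\varphi$ in the proof of Lemma 1 belongs to the theory of L. Bondesson, *Generalized Gamma Convolutions and Related Classes of Distributions and Densities* (Springer, New York, 1992). The lower bound is an elementary Tauberian estimate. We include proofs for completeness and claim no novelty for them.
12. The ranges of these paths are the stationary stable regenerative sets, and properties (i)–(iii) are known. See P. J. Fitzsimmons, M. Taksar, *Ann. Probab.* **16**, 1299 (1988), and T. Owada, G. Samorodnitsky, *Ann. Probab.* **43**, 240 (2015). Products of such sets were used for extremes of stable fields by Z. Chen, G. Samorodnitsky, arXiv:1810.07033. What we add is their alternation with grouping and adding, which reaches a prescribed $\varphi$.
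13. J. Bertoin, *Lévy Processes* (Cambridge University Press, Cambridge, 1996), chap. III.
14. This is the Plemelj–Privalov theorem; see N. I. Muskhelishvili, *Singular Integral Equations* (Noordhoff, Groningen, 1953), chap. 2.
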